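# Closed Orbit Formulas for Every Smooth Planar Potential, with and without Energy Smoothing

Claude

*Autonomous unpublished manuscript*

The closed orbit formula behind Bogomolny's theory of scars is proved for every smooth confining potential in two dimensions, up to times $c\log(1/\hbar)$, with no assumption on the classical motion. It is also proved for the local spectral staircase with no energy smoothing at all. Both results concern the density seen through a spatial filter that vanishes at wave number zero and at twice the local wave number.

PACS numbers: 03.65.Sq, 05.45.Mt, 03.65.Ge

## I. INTRODUCTION

Semiclassical mechanics writes the fluctuations of a quantum spectrum as sums over classical trajectories. Periodic orbits govern the density of states [1]. The probability density at a point $q$ is governed by the orbits that leave $q$ and return to it [2,3], and the nearly periodic ones among them give Bogomolny's formula for scars [2].

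Provost [4] tested these formulas numerically on the Nelson Hamiltonian

$$H=\frac{p_x^2+p_y^2}{2}+\frac{\mu}{2}x^2+\Big(y-\frac{x^2}{2}\Big)^2,\qquad \mu=0.1, \tag{1}$$

and found good agreement after smoothing in energy and position. Roccia and Brack [5] later derived, formally, a closed orbit sum for the unsmoothed density of a Fermi gas.

The rigorous theory asks for much more than can be checked for a system like (1). The standard theorems fix a maximal time and assume that the orbits are nondegenerate or form clean families [6,7]. Orbit formulas for times of order $\log(1/\hbar)$ have been proved for uniformly hyperbolic motion [8–10]. All of them smooth in energy. Whether an orbit expansion can represent an unsmoothed spectral function in mean square was asked, for two distinct points of a manifold, by Lapointe, Polterovich and Safarov [11].

In this paper we remove the dynamical hypotheses for the filtered density in two dimensions, and then we remove the energy smoothing. The motion may be regular, mixed or chaotic, with any bifurcations and caustics. For the smoothed density, the closed orbit formula holds up to logarithmic times with an error smaller than its natural size by a power of $\hbar$. For the unsmoothed staircase, orbits shorter than $T$ give the fluctuation, which has size $\hbar^{-1/2}$, with mean error $O(\hbar^{-1/2}T^{-1/2})$. The orbit sums are those of Refs. [2,3,5]. What is new, to our knowledge, is that they are theorems in this generality.

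Section II states the results and proves an inequality for the filtered densities of eigenstates that is valid at every energy resolution. Section III counts closed orbits through the self-crossings of trajectories and treats the Hamiltonian (1). Section IV proves the main theorems and recovers Bogomolny's formula.

## II. THEORY

Let $\hat H=-\frac{\hbar^2}{2}\nabla^2+V$, where $V\in C^\infty(\mathbb R^2)$ tends to $+\infty$ at infinity. Let $E_n$ and $\psi_n$ be its eigenvalues and orthonormal eigenfunctions, and put $U(t)=e^{-it\hat H/\hbar}$.

Fix a compact interval $I$ containing no critical value of $V$, and a bounded open set $\Omega$ whose closure lies in $\{V<\min I\}$. Let $I_1$ be a slightly larger interval with the same properties. Throughout, $E\in I$, $\hbar$ is small, and $p(q)=\sqrt{2(E-V(q))}$.

The local spectral staircase is

$$N(q,E)=\sum_{E_n\le E}|\psi_n(q)|^2 .$$

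For a smooth function $w$ supported in $[-T,T]$, the spectral probability density with energy resolution $\hbar/T$ is

$$\Delta_w(q,E)=\frac1{2\pi\hbar}\int w(t)\,e^{iEt/\hbar}\langle q|U(t)|q\rangle\,dt . \tag{2}$$

We use three standard facts [12].

1. An interval of length $\hbar$ in $I_1$ contains at most $C/\hbar$ levels.
2. The heat kernel bound gives $N(q,E')\le C\hbar^{-2}(1+|E'|)$ for all $q$ and $E'$. Hence levels outside $I_1$ contribute $O(\hbar^\infty)$ to any sum whose weights decrease rapidly in $(E-E_n)/\hbar$. We drop them from such sums.
3. Eigenfunctions are $O(\hbar^\infty)$ away from the allowed region. In constructing propagators we may therefore assume that $V$ has bounded derivatives.

### A. Average spectral probability density

Let $\beta$ be smooth and even, equal to 1 on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Define the smoothed staircase

$$N_T(q,E)=\int_{-\infty}^E\Delta_{\beta(\cdot/T)}(q,E')\,dE' .$$

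Fix $t_0\le1$ so small that no trajectory from $\Omega$ with energy near $I_1$ closes within time $t_0$. The short-time expansion [12] gives

$$N_{t_0}=N_{\rm TF}+O(\hbar^{-1}),\qquad N_{\rm TF}=\frac{E-V}{2\pi\hbar^2}, \tag{3}$$

on $\Omega$, together with all derivatives in $q$.

### B. Closed orbit contribution

Launch a trajectory from $q$ with momentum $p'=p(q)(\cos\theta,\sin\theta)$. Let $q(t)$ and $p''$ be its position and momentum at time $t$, and set

$$f(q,t,\theta)=q(t)-q,\qquad J=\det\frac{\partial f}{\partial(t,\theta)} .$$

A *closed orbit* $\gamma$ at $q$ is a solution of $f=0$ with $t\ne0$. It is *nondegenerate* if $J\neq0$. Such an orbit continues to a smooth family, whose action $S=\int p\cdot dq$ satisfies

$$\nabla_qS=k:=p''-p',\qquad \partial_ES=t .$$

For $t>0$ its phase is $\Theta=S/\hbar-\pi\nu/2-\pi/4$, where $\nu$ is the Maslov index in the Van Vleck–Gutzwiller Green function. An orbit with $t<0$ is one of these run backward, and has the opposite $S$, $k$ and $\Theta$. The symbol $\sum_\gamma$ means the sum over all nondegenerate closed orbits at $(q,E)$, with both signs of $t$.

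*a. Coordinate filtering.* Define the vector

$$\ell(q,k)=\big(8(E-V(q))-|k|^2\big)\,k .$$

A *filter* is a function $g=v\cdot\ell$, where $v\in C_c^\infty(\Omega\times\mathbb R^2;\mathbb C^2)$ may depend smoothly on $E$. Equivalently, $g$ is any smooth compactly supported function that vanishes at $k=0$ and on the circle $|k|=2p(q)$. It acts by $G=\mathrm{Op}(g)\chi$, that is,

$$Gu(q)=\frac1{(2\pi\hbar)^2}\iint e^{ik\cdot(q-q')/\hbar}g(q,k)\chi(q')u(q')\,dq'\,dk .$$

Here $\chi\in C_c^\infty(\Omega)$ equals 1 near the $q$-support of $g$. Since $g(q,0)=0$, $G$ maps a function with bounded derivatives to $O(\hbar)$.

Filters act on the scale of the wavelength. This is the scale used in Ref. [4], where the Gaussian coordinate smoothing has symbol $e^{-4|k|^2}$.

On a closed orbit $|p'|=|p''|=p$, so

$$|\ell(q,k)|=2\,|p'\times p''|\,|p'+p''|\le4p\,|p'\times p''| . \tag{4}$$

A filter thus gives small weight to an orbit that crosses itself at a small angle.

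*b. Energy smoothing.* Below, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the $L^1$ and $L^2$ norms in $q$.

**Theorem 1.** *There are $c,\delta>0$ with the following property. Let $1\le T\le c\log(1/\hbar)$, and let $w$ be supported in $[-T,T]$, with $w$ and each of its derivatives bounded independently of $\hbar$ and $T$. Then, for every filter and uniformly in $E\in I$,*

$$\Big\|G\Delta_w-\frac1{(2\pi\hbar)^{3/2}}\sum_\gamma w(t_\gamma)\frac{g(q,k_\gamma)}{\sqrt{|J_\gamma|}}e^{i\Theta_\gamma}\Big\|_1\le C\hbar^{-3/2+\delta}. \tag{5}$$

*The sum converges absolutely for almost every $q$. For $v$ supported in a fixed compact set, $C$ is at most a constant times $\|v\|_{C^{m_0}}$, with $m_0$ fixed.*

*c. No energy smoothing.* Put

$$R(E,T)=\hbar\sum_{E_n\in I_1}\big(1+T|E-E_n|/\hbar\big)^{-2}.$$

**Theorem 2.** *For every filter and every $E\in I$,*

$$\|G(N-N_{\rm TF})\|_2\le C\hbar^{-1/2}. \tag{6}$$

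*For $1\le T\le c\log(1/\hbar)$,*

$$\Big\|G(N-N_{\rm TF})-\frac{\hbar^{-1/2}}{(2\pi)^{3/2}}\sum_\gamma\beta\Big(\frac{t_\gamma}T\Big)\frac{g(q,k_\gamma)\,e^{i\Theta_\gamma}}{i\,t_\gamma\sqrt{|J_\gamma|}}\Big\|_1\le C\hbar^{-1/2}\big(R(E,T)^{1/2}+\hbar^\delta\big). \tag{7}$$

*The mean of $R(\cdot,T)$ over any interval of length $\hbar$ in $I$ is at most $C/T$. At a fixed energy where the periodic orbits have Liouville measure zero, $R(E,T)\to0$ as $\hbar\to0$ and $T\to\infty$.*

The general bound in the local Weyl law is $N-N_{\rm TF}=O(\hbar^{-1})$. Equation (6) gains a factor $\hbar^{1/2}$ for the filtered part, and Eq. (7) identifies that part. With $T=c\log(1/\hbar)$, the mean error in (7) is $O(\hbar^{-1/2}|\log\hbar|^{-1/2})$.

The condition $g(q,0)=0$ cannot be dropped. For $V=|q|^2/2$, the staircase is constant between consecutive levels while $N_{\rm TF}$ grows by $1/2\pi\hbar$. A fixed symbol with $g(q,0)\not\equiv0$ then gives a mean fluctuation at least of order $\hbar^{-1}$.

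### C. Filtered densities of eigenstates

Let $\zeta$ be smooth, equal to 1 on $[0,1]$ and zero on $[4,\infty)$. Put

$$g_\kappa=g\,\zeta(|\ell|^2/\kappa^2),\qquad G_\kappa=\mathrm{Op}(g_\kappa)\chi .$$

**Proposition 1.** *Let $\rho=\sum_{E_n\in I_1}a_n|\psi_n|^2$ with arbitrary complex $a_n$, and let*

$$\|a\|_E^2=\sum_n(1+|E-E_n|/\hbar)^4|a_n|^2 .$$

*Then, for $\hbar^{1/3}\le\kappa\le1$,*

$$\|G\rho\|_2\le C\|a\|_E,\qquad \|G_\kappa\rho\|_2\le C\kappa^{1/2}\|a\|_E . \tag{8}$$

The coefficients may vary arbitrarily from one level to the next, so (8) holds even below the mean level spacing. The duality argument below is the one Frank and Sabin [13] use for unfiltered densities, where a power of $\hbar$ is necessarily lost. The filter removes this loss. The geometric reason is that a vector $k\ne0$ is a chord of a circle in at most two ways, as in Zygmund's estimate on the torus [14].

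*Proof.* First let $a_n$ be supported in $|E_n-E'|\le\hbar$, where $E'=E+m\hbar\in I_1$. Choose a Schwartz function $\omega\ge0$, with $\omega\ge1$ on $[-1,1]$, whose Fourier transform has small support about 0. Put $P=\omega((\hat H-E')/\hbar)$. For any $u\in L^2$ supported in $\Omega$,

$$\sum_{|E_n-E'|\le\hbar}|\langle\psi_n|u|\psi_n\rangle|^2\le{\rm Tr}(\bar uPuP)=\iint|P(q,q')|^2\,\bar u(q)u(q')\,dq\,dq' .$$

Let $K$ have kernel $\chi(q)|P(q,q')|^2\chi(q')$. By the Schwarz inequality and duality, any bounded operator $B$ satisfies

$$\|B\chi\rho\|_2^2\le\|BKB^*\|\sum|a_n|^2 . \tag{9}$$

Put $r=|q-q'|$. Appendix A shows that $|P|\le C/\hbar$, that $P$ is negligible unless $r$ is small, and that for $r\ge\hbar$

$$P=\hbar^{-1/2}\sum_\pm\alpha_\pm e^{\pm i\sigma/\hbar}+O(\hbar^\infty),\qquad|\partial^j\alpha_\pm|\le C_jr^{-1/2-|j|}. \tag{10}$$

Here $\sigma(q,q')$ is the action of the short trajectory of energy $E'$. It satisfies $|\partial^j\sigma|\le C_jr^{1-|j|}$ and the eikonal equation $|\nabla\sigma|^2=2(E'-V)$ in each variable.

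Write $K=\sum_\lambda K_\lambda+O(\hbar^\infty)$ with $\lambda=\hbar,2\hbar,4\hbar,\dots$. The first piece is supported in $r\le2\hbar$ and the others in $\lambda/2\le r\le2\lambda$. The kernel of $K_\lambda$ is $O(1/\hbar\lambda)$, so Schur's test gives

$$\|K_\lambda\|\le C\lambda/\hbar . \tag{11}$$

For $\lambda>\hbar$ this kernel is a sum of terms $h$ and $he^{\pm2i\sigma/\hbar}$, with $|\partial^jh|\le C_j\hbar^{-1}\lambda^{-1-|j|}$. Apply to it

$$\mathcal L=\mathrm{Op}(\ell)=\big(8(E-V)+\hbar^2\nabla^2\big)(-i\hbar\nabla).$$

On a term $h$, the factor $\hbar\nabla$ gains $\hbar/\lambda$. On a term $he^{\pm2i\sigma/\hbar}$, the other factor gains $(1+|m|)\hbar/\lambda$, because

$$8(E-V)-4|\nabla\sigma|^2=-8m\hbar .$$

In both cases the result has the same form, so the step can be repeated in $q'$. Schur's test now gives

$$\|\mathcal LK_\lambda\|\le C(1+|m|),\qquad\|\mathcal LK_\lambda\mathcal L^*\|\le C(1+|m|)^2\hbar/\lambda . \tag{12}$$

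Take $B=\mathrm{Op}(g_\kappa)$. The symbols $g_\kappa/\kappa$ and $v\,\zeta(|\ell|^2/\kappa^2)$ have $j$th derivatives $O(\kappa^{-|j|})$. The Calderón–Vaillancourt theorem and the composition formula give

$$\|B\|\le C\kappa,\qquad B=B_1\cdot\mathcal L+B_2,\qquad\|B_1\|\le C,\qquad\|B_2\|\le C\hbar/\kappa .$$

By (11), the pieces with $\lambda\le\hbar/\kappa$ contribute at most $C\kappa^2\cdot\kappa^{-1}$ to $\|BKB^*\|$. By (11) and (12), the others contribute at most

$$C(1+|m|)^2\Big(\kappa+\frac\hbar\kappa\log\frac1\hbar+\frac\hbar{\kappa^2}\Big)\le C(1+|m|)^2\kappa .$$

So (9) yields $\|G_\kappa\rho\|_2\le C\kappa^{1/2}(1+|m|)(\sum|a_n|^2)^{1/2}$. The same argument with $\kappa=1$ and no factor $\zeta$ bounds $G\rho$.

For general $a_n$, split $I_1$ into windows of length $\hbar$ and sum over $m$. The Schwarz inequality and $\sum(1+|m|)^{-2}<\infty$ give (8). ∎

## III. CLOSED ORBITS

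From now on, $X\lesssim Y$ means $X\le Ce^{CT}Y$, with $C$ independent of $\hbar$, $T$, $\kappa$ and $E$. By Gronwall's inequality, each derivative of the flow is $\lesssim1$ for $|t|\le T+1$.

### A. The self-crossing method

No list of orbits is needed. A closed orbit with $p'\times p''\ne0$ is a transversal self-crossing of a trajectory, and crossings can be counted by integral geometry [15].

**Lemma 1.** *There is $\tau>0$ such that, for all real $t_1$,*

$$\int_\Omega dq\sum_{\gamma:\ t_1\le t_\gamma\le t_1+\tau}\frac{|p'\times p''|}{|J_\gamma|}\le C . \tag{13}$$

*Proof.* Near $\Omega$, trajectories are geodesics of the smooth metric $2(E-V)\,dq^2$. Two geodesics in a small convex ball that share two points coincide. Hence, for small $\tau$, two arcs of duration at most $2\tau$ have at most one transversal crossing in $\Omega$.

Let $dz$ be the Liouville measure on the energy shell. Over $\Omega$ it equals $dq\,d\theta$. Consider

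$$A=\int dz\int_{t_1}^{t_1+\tau}dt\;1_\Omega(q(0))\,|\dot q(0)\times\dot q(t)|\;\delta\big(q(t)-q(0)\big).$$

On the set where the cross product is nonzero, the argument of the delta function is a submersion (see the next proof). The coarea formula therefore lets us integrate in either order. Integrating first over $(t,\theta)$ shows that $A$ is at least the left side of (13).

Now move $z$ along the flow by a time $s$, which preserves $dz$, and integrate over $0\le s\le\tau$. The map $(s,t)\mapsto q(s+t)-q(s)$ has Jacobian $\pm\dot q(s)\times\dot q(s+t)$. So the $(s,t)$ integral counts transversal crossings in $\Omega$ between the arcs with time intervals $[0,\tau]$ and $[t_1,t_1+2\tau]$. There is at most one, and hence $\tau A\le\int dz$. ∎

By (4), this lemma implies

$$\int dq\sum_{|t_\gamma|\le T}\frac{|g(q,k_\gamma)|}{|J_\gamma|}\le CT . \tag{14}$$

Since $|J|\lesssim1$, the sums in Theorems 1 and 2 converge absolutely in $L^1$.

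The next lemma shows that caustics of closed orbits occupy little area in every potential.

**Lemma 2.** *Fix $c_0>0$. Let $\mathcal B$ be the set of $q\in\Omega$ for which some $(t,\theta)$ with $|t|\le T$ satisfies*

$$|f|\le\kappa^{10},\qquad|J|\le\kappa^5,\qquad|p'\times p''|\ge c_0\kappa .$$

*Then ${\rm area}(\mathcal B)\lesssim\kappa$.*

*Proof.* We may assume $\kappa\le C^{-1}e^{-CT}$ with $C$ large, since otherwise the claim is trivial. Let

$$\mathcal X=\{(q,t,\theta):\ q\in\Omega,\ |t|\le T+1,\ |f|\le2\kappa^{10},\ |p'\times p''|\ge c_0\kappa/2\}.$$

The derivative of $f$ with respect to $t$ is $p''$. If we advance the starting point along its trajectory and lower $t$ at the same rate, the endpoint stays fixed, and the derivative of $f$ is $-p'$. Thus, at a point of $\mathcal X$, there is a plane on which the smallest singular value of $Df$ is $\gtrsim\kappa$.

The same bound holds on all parallel planes in a ball of radius $r\le\kappa$, with $r\gtrsim\kappa$. Each such section of the ball meets $\mathcal X$ in area $\lesssim\kappa^{18}$. The ball therefore meets $\mathcal X$ in volume $\lesssim\kappa^{20}$. Covering $\mathcal X$ by $\lesssim\kappa^{-4}$ such balls gives ${\rm vol}(\mathcal X)\lesssim\kappa^{16}$.

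Now take $q\in\mathcal B$ and a corresponding $(t,\theta)$. The matrix $\partial f/\partial(t,\theta)$ has the column $p''$, whose length is bounded below. Its smaller singular value is therefore $O(\kappa^5)$. By Taylor's formula, the fiber of $\mathcal X$ over $q$ contains a rectangle with one side $\gtrsim\kappa^5$ along the corresponding singular direction and the other side $\gtrsim\kappa^{10}$.

Fubini's theorem gives $\kappa^{15}\,{\rm area}(\mathcal B)\lesssim\kappa^{16}$. ∎

### B. Closed orbits of the Nelson Hamiltonian

The only critical value of the potential in (1) is 0, so Theorems 1 and 2 apply at all positive energies. On a range that contains the energies $0.5\le E\le0.8$ of Ref. [4], the hypothesis for a fixed energy can also be checked.

**Proposition 2.** *For the Hamiltonian (1) and $0.16<E\le4$, the vertical libration is hyperbolic and the periodic orbits have measure zero.*

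*Proof.* The libration is $x=0$, $y=\sqrt E\cos\sqrt2\,t$. With $2z=\sqrt2\,t$ and $s=2\sqrt E\in(0.8,4]$, its transverse variation obeys Mathieu's equation

$$-\xi''+2s\cos(2z)\,\xi=0.2\,\xi .$$

The first instability interval is $(b_1,a_1)$, where $b_1$ and $a_1$ are the lowest eigenvalues on $(0,\pi/2)$ with Dirichlet–Neumann and Neumann–Dirichlet conditions [16]. The trial function $\sin z$ gives $b_1\le1-s<0.2$.

The positive function $u=\cos z\;e^{-(s/4)\cos2z}$ satisfies the second pair of boundary conditions, and

$$\frac{-u''+2s\cos(2z)\,u}{u}=1+s-\frac{s^2}4\sin^22z\ge1 .$$

Pairing this with the positive ground state gives $a_1\ge1$. So $b_1<0.2<a_1$, and the orbit is hyperbolic.

The energy shell is an analytic three-sphere. For small $\epsilon>0$, the analytic form $\alpha=p\cdot dq-\epsilon\,d(p\cdot\nabla V)$ is positive on the Hamiltonian vector field, so it is a contact form. Its Reeb flow $\phi_s$ has the same orbits.

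Differentiate $\phi_s(z)=z$ along a smooth stratum of its solution set and apply $\alpha$. This gives $ds=0$. The solution set is analytic, so there are only countably many periods.

If the periodic orbits had positive measure, some $\phi_s$ with $s>0$ would fix a set of positive measure. By analyticity it would be the identity, which is impossible when there is a hyperbolic orbit. ∎

## IV. SEMICLASSICAL RESULTS

### A. Spectral probability density

*Proof of Theorem 1.* Put $\kappa=\hbar^{\delta_0}$, with $0<\delta_0\le1/3$ to be chosen. We take $c$ so small that each of the finitely many factors $e^{CT}$ below is at most $\kappa^{-1/12}$. Write $g=g_\kappa+g'$ and $G=G_\kappa+G'$, so that $|\ell|\ge\kappa$ on the support of $g'$. Let $\mathcal B$ be the set of Lemma 2, with $c_0=(8\sup_\Omega p)^{-1}$.

*a. Small angles and caustics, quantum side.* We have $\Delta_w=\sum a_n|\psi_n|^2$ with

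$$|a_n|\lesssim\hbar^{-1}(1+|E-E_n|/\hbar)^{-4},$$

so $\|a\|_E\lesssim\hbar^{-3/2}$. Proposition 1 gives $\|G_\kappa\Delta_w\|_2\lesssim\kappa^{1/2}\hbar^{-3/2}$ and $\|G'\Delta_w\|_2\lesssim\hbar^{-3/2}$. By Lemma 2 and the Schwarz inequality,

$$\|G_\kappa\Delta_w\|_1+\int_{\mathcal B}|G'\Delta_w|\,dq\lesssim\kappa^{1/2}\hbar^{-3/2}. \tag{15}$$

*b. Small angles and caustics, classical side.* By (14), the orbits with $|J|\le\kappa^{1/3}$ contribute $\lesssim\kappa^{1/6}$ to $\int\sum|g||J|^{-1/2}dq$.

By the inverse function theorem, the other orbits at a given $q$ are separated by $\gtrsim\kappa^{1/3}$ in the $(t,\theta)$ plane. There are therefore $\lesssim\kappa^{-2/3}$ of them, and for them $\sum|J|^{-1/2}\lesssim\kappa^{-5/6}$. Since $|g_\kappa|\le C\kappa$ and ${\rm area}(\mathcal B)\lesssim\kappa$,

$$\int_\Omega\sum_{|t_\gamma|\le T}\frac{|g_\kappa|}{\sqrt{|J_\gamma|}}\,dq+\int_{\mathcal B}\sum_{|t_\gamma|\le T}\frac{|g'|}{\sqrt{|J_\gamma|}}\,dq\lesssim\kappa^{1/6}. \tag{16}$$

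*c. Stationary phase.* It remains to evaluate $G'\Delta_w(q)$ for $q\notin\mathcal B$. Insert the Herman–Kluk expansion of Appendix B into (2). Up to an $L^1$ error $\lesssim\kappa^{-3}$,

$$G'\Delta_w(q)=\frac1{(2\pi\hbar)^6}\int e^{i\Psi/\hbar}\,w(t)\,g'(q,k)\,\chi(q')\,a(t,z,q')\,d\xi . \tag{17}$$

The variables are $\xi=(t,z,q',k)\in\mathbb R^9$, with $z=(q_0,p_0)$. Let $(q_t,p_t)$ be the trajectory of $z$, and put $X=q'-q_t$ and $Y=q'-q_0$. The phase is

$$\Psi=Et+\int_0^t(p_s\cdot\dot q_s-H)\,ds+p_t\cdot X-p_0\cdot Y+\tfrac i2(X^2+Y^2)+k\cdot(q-q').$$

Its derivatives are

$$\begin{aligned}
\partial_z\Psi&=(\partial_zp_t-i\partial_zq_t)^{\mathsf T}X-(\partial_zp_0+i\partial_zq_0)^{\mathsf T}Y,\\
\partial_t\Psi&=E-H(z)+(\dot p_t-i\dot q_t)\cdot X,\\
\partial_{q'}\Psi&=p_t-p_0-k+i(X+Y),\\
\partial_k\Psi&=q-q'.
\end{aligned}$$

Define the real map

$$F=\big(X,\;Y,\;E-H(z),\;p_t-p_0-k,\;q-q'\big).$$

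Apart from $t=0$, where $k=0$ and $g'$ vanishes, its zeros are the closed orbits at $(q,E)$. At a zero, $\Psi=S$. The formulas above show that

$$|F|^2\le C\big(|\nabla\Psi|^2+{\rm Im}\,\Psi\big). \tag{18}$$

They also express $\nabla\Psi$ as a block triangular matrix times $F$. The determinant of that matrix has modulus $|\det\mathsf M|$, with $\mathsf M$ defined in (B2).

Eliminating $q'$, $q_0$ and $k$, and using $dp_0=dH\,d\theta$, we find $|\det DF|=|J|$, evaluated at $q_0$ and energy $H(z)$. Hence, at a zero of $F$,

$$|\det\Psi''|=|\det\mathsf M|\,|J| . \tag{19}$$

Suppose that $\xi$ is in the support of the amplitude and $|F(\xi)|\le\kappa^{20}$. Launch the trajectory from $q$ with energy $E$ in the direction of $p_0$. At time $t$ it has $|f|\lesssim\kappa^{20}$ and $|p''-p'-k|\lesssim\kappa^{20}$. Since $|\ell(q,k)|\ge\kappa$, Eq. (4) gives $|p'\times p''|\ge c_0\kappa$.

Because $q\notin\mathcal B$, it follows that $|J|>\kappa^5$. The inverse function theorem then gives a zero $\xi_\gamma$ of $F$ with $|\xi-\xi_\gamma|\lesssim\kappa^{15}$ and $|J_\gamma|\ge\kappa^5/2$. These zeros are separated by $\gtrsim\kappa^5$, and there are $\lesssim\kappa^{-10}$ of them.

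Use a smooth partition to isolate a ball of radius $\kappa^{10}$ about each of these zeros.

- Inside such a ball, (19) and Taylor's formula give $|\nabla\Psi|\gtrsim\kappa^5|\xi-\xi_\gamma|$.
- On the rest of the support, $|F|>\kappa^{20}$, so (18) gives $|\nabla\Psi|^2+{\rm Im}\,\Psi\ge\kappa^{40}/C$.

Now apply the stationary phase theorems for phases with ${\rm Im}\,\Psi\ge0$ (Ref. [17], Theorems 7.7.1 and 7.7.5). Their proofs use Taylor's formula, a fixed number of integrations by parts and the Gaussian integral. The constants are therefore polynomial in the derivative bounds and in the reciprocals of the two lower bounds just found. All of these are bounded by fixed powers of $\kappa^{-1}$.

At $\xi_\gamma$ the leading part of $a$ has modulus $|\det\mathsf M|^{1/2}$, which cancels the corresponding factor from (19). What remains is $|J_\gamma|^{-1/2}e^{iS/\hbar}$ times a number of modulus one. That number depends only on the orbit, and it is the Maslov factor of the fixed-time Van Vleck–Gutzwiller formula. Thus the right side of (17) equals

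$$\frac1{(2\pi\hbar)^{3/2}}\Big[\sum_\gamma w(t_\gamma)\frac{g'(q,k_\gamma)}{\sqrt{|J_\gamma|}}e^{i\Theta_\gamma}+O(\hbar\kappa^{-C_1})\Big], \tag{20}$$

with $C_1\ge3$ an absolute constant.

Choose $\delta_0=1/(2C_1)$. Equations (15), (16) and (20) give (5) with $\delta=\delta_0/12$. Only finitely many derivatives of $v$ were used, and the expression inside the norm in (5) is linear in $v$. ∎

### B. Local staircase

*Proof of Theorem 2.* For every $T\ge t_0$ we have $N-N_T=\sum a_n|\psi_n|^2$, where $a_n$ is the difference between a sharp and a smoothed step. For every $M$,

$$|a_n|\le C_M(1+T|E-E_n|/\hbar)^{-M}.$$

Proposition 1 gives, with no upper limit on $T$,

$$\|G(N-N_T)\|_2^2\le C\hbar^{-1}R(E,T)+O(\hbar^\infty). \tag{21}$$

By (3), $G(N_{t_0}-N_{\rm TF})=O(1)$. Since $R(E,t_0)\le C$, Eq. (21) with $T=t_0$ proves (6).

Next, $N_T-N_{t_0}=\hbar\Delta_w$ with

$$w(t)=\frac{\beta(t/T)-\beta(t/t_0)}{it}.$$

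This function satisfies the hypotheses of Theorem 1, and $\beta(t_\gamma/t_0)=0$ for every closed orbit. Combining (5) with (21) gives (7).

Consider the integral of $(1+T|E-E_n|/\hbar)^{-2}$ over an energy interval of length $\hbar$. It is at most $2\hbar/T$ for every level. It is at most $C\hbar/(Tm)^2$ for a level at distance $m\hbar\ge\hbar$ from the interval. There are at most $C/\hbar$ levels for each integer $m$, so the mean of $R$ is at most $C/T$.

Finally, suppose that the periodic orbits at energy $E$ have measure zero. By the two-term Weyl law [12,18], the number of levels in $[E+s_1\hbar,E+s_2\hbar]$ is a constant times $(s_2-s_1)/\hbar$, plus $o(1/\hbar)$. Hence $\limsup_{\hbar\to0}R(E,T)\le C/T$ for fixed $T$. Since $R$ decreases with $T$, the last assertion follows. ∎

### C. Scars

Let $\Delta_w^b$ be $\Delta_w$ convolved with $(\pi b^2)^{-1}e^{-|q|^2/b^2}$, the coordinate smoothing of Ref. [4]. When $b\gg\hbar$, only nearly periodic orbits should survive. For the gradient of the density this now holds in every potential.

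**Corollary.** *Let $b=\hbar^{1-\epsilon}$ with $0<\epsilon<\delta/(2m_0+2)$. Under the hypotheses of Theorem 1,*

$$b\nabla\Delta_w^b=\frac1{(2\pi\hbar)^{3/2}}\sum_{|k_\gamma|\le\hbar^{\epsilon/2}}w(t_\gamma)\,\frac{ibk_\gamma}{\hbar}\,e^{-b^2k_\gamma^2/4\hbar^2}\frac{e^{i\Theta_\gamma}}{\sqrt{|J_\gamma|}}+O(\hbar^{-3/2+\delta/2}) \tag{22}$$

*in $L^1$ on compact subsets of $\Omega$.*

*Proof.* The operation has symbol $(ibk/\hbar)e^{-b^2k^2/4\hbar^2}$. Cutting it off smoothly to $q\in\Omega$ and $|k|<\inf_\Omega p$ changes the left side by $O(\hbar^\infty)$ on the compact set. Each component is then a filter with $\|v\|_{C^{m_0}}\le C\hbar^{-(m_0+1)\epsilon}$, and Theorem 1 applies. For $|k|>\hbar^{\epsilon/2}$ the filter is $O(\hbar^\infty)|\ell|$, so those orbits are negligible by (4) and Lemma 1. ∎

To see Bogomolny's formula in (22), take a periodic orbit with action $\bar S$ and transverse monodromy matrix $\mathcal M$, with ${\rm tr}\,\mathcal M\neq2$. Near a point where $m_{12}\ne0$ and $\dot q\ne0$, it continues to a family of closed orbits. At transverse distance $q_2$ they have [2]

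$$S=\bar S+\frac{{\rm tr}\,\mathcal M-2}{2m_{12}}\,q_2^2+O(q_2^3),\qquad|J|=|\dot q|^2|m_{12}|+O(q_2). \tag{23}$$

The corresponding terms of (22) are Bogomolny's fringes, with the exact action in place of its quadratic approximation. They fill a strip of width $\hbar/b$. When $w(t_\gamma)$ is of order one, each has $L^1$ norm of order $\hbar^{-3/2+\epsilon}$, which exceeds the error.

Our last result shows that other orbits cannot cancel such a family in the unsmoothed staircase.

**Proposition 3.** *Let $\gamma$ be a smooth family of nondegenerate closed orbits over an open set $O\subset\Omega\times I$, with $t_\gamma>0$ and $p'\times p''\ne0$. For $u\in C_c^\infty(O)$,*

$$\lim_{\hbar\to0}\hbar^{1/2}\iint u\,e^{-i\Theta_\gamma}\,G(N-N_{\rm TF})\,dq\,dE=\frac{2}{(2\pi)^{3/2}}\iint\frac{u\,g(q,k_\gamma)}{i\,t_\gamma\sqrt{|J_\gamma|}}\,dq\,dE . \tag{24}$$

*Proof.* Insert (7) with a large fixed $T$. The error is $O(T^{-1/2})+o(1)$.

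The nondegenerate closed orbits form countably many smooth sheets over $O$, and their amplitudes are absolutely integrable by (14). A sheet $\gamma'$ contributes the phase $(S_{\gamma'}-S_\gamma)/\hbar$. The gradient of $S_{\gamma'}-S_\gamma$ in $(q,E)$ is $(k_{\gamma'}-k_\gamma,\ t_{\gamma'}-t_\gamma)$.

A nonzero $k$ determines the pair $(p',p'')$ up to replacement by $(-p'',-p')$. So the gradient vanishes only for $\gamma$ and its time reverse. These two are distinct and contribute equally. All other sheets contribute $o(1)$, by the Riemann–Lebesgue lemma and dominated convergence. Now let $T\to\infty$. ∎

Hence, if the filter is nonzero on even one such family, the energy integral of $\|G(N-N_{\rm TF})\|_1$ has exact order $\hbar^{-1/2}$. The mean error in (7) is then a true relative error $O(T^{-1/2})$.

For the Nelson Hamiltonian such families exist at every energy in Proposition 2. The Floquet solutions of the hyperbolic libration have isolated zeros, so $m_{12}\neq0$ except at finitely many points. Equation (23) then gives closed orbits with small nonzero $k$ on both sides of the $y$ axis.

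## V. CONCLUSION

In two dimensions the closed orbit description of the filtered probability density needs neither hyperbolicity nor a nondegeneracy assumption. It holds for every smooth confining potential up to logarithmic times. For the local staircase it needs no energy smoothing either. For the Nelson Hamiltonian, the orbit sum reproduces the exact filtered staircase with error $o(\hbar^{-1/2})$ at each energy in $0.16<E\le4$.

Two facts make this possible. The filtered densities of eigenstates obey a Bessel inequality, which controls all long times at once. Self-crossings of trajectories are transversal wherever the filter is nonzero, which confines the caustics to a small area.

The results have limits. They say nothing about the component at $k=0$, and therefore do not extend Gutzwiller's formula for the total density of states. They exclude the circle $|k|=2p$ and the boundary of the allowed region. The error in (7) is too large to resolve single levels. The constants have not been evaluated, so no numerical bound is claimed at the value $\hbar=0.05$ of Ref. [4].

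## APPENDIX A: THE SHORT-TIME KERNEL

We recall the standard derivation of (10); compare Ref. [19], Chapter 5. The short-time WKB propagator [12] gives, on $\Omega\times\Omega$,

$$P(q,q')=\hbar^{-2}\iint e^{i[\varphi(t,q,\eta)+E't-q'\cdot\eta]/\hbar}A(t,q,\eta)\,dt\,d\eta+O(\hbar^\infty).$$

Here $\partial_t\varphi+H(q,\nabla\varphi)=0$ and $\varphi(0,q,\eta)=q\cdot\eta$. The amplitude is smooth, uniformly in $\hbar$, with compact support in $\eta$ and small support in $t$. There is no stationary point unless $r=|q-q'|$ is small.

Write $\eta=|\eta|(\cos\theta,\sin\theta)$ and $p_1=\sqrt{2(E'-V(q'))}$. At $q=q'$ the phase has a nondegenerate stationary point in $(t,|\eta|)$, at $(0,p_1)$. Integrating over these two variables gives

$$P=\hbar^{-1}\int_0^{2\pi}e^{i\varphi_1(q,q',\theta)/\hbar}A_1(q,q',\theta)\,d\theta+O(\hbar^\infty).$$

In particular $|P|\le C/\hbar$. With $q-q'=r(\cos\theta_0,\sin\theta_0)$, the quotient $\varphi_1/r$ is smooth in $(q',r,\theta_0,\theta)$ and equals $p_1\cos(\theta-\theta_0)+O(r)$.

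This function has two nondegenerate critical points in $\theta$. The corresponding values of $\varphi_1$ are the actions $\pm\sigma$ of the short trajectories joining $q'$ to $q$, forward and backward in time.

Stationary phase with large parameter $r/\hbar$ gives two amplitudes that are symbols of order $-1/2$ in $r/\hbar$ and smooth in $(q',r,\theta_0)$. Each derivative in $q$ or $q'$ costs at most $C/r$. This is (10).

## APPENDIX B: THE LONG-TIME PROPAGATOR

We use the Herman–Kluk expansion in the form proved by Robert (Ref. [20], Theorems 1.2 and 1.4 and their proofs; see also Ref. [21]). Let $V$ have bounded derivatives. For any $M$ and $|t|\le T$, the operator $U(t)$ differs by $\lesssim\hbar^M$ in norm from the operator with kernel

$$\frac1{(2\pi\hbar)^3}\int e^{i\Phi/\hbar}\sum_{j\le j_M}\hbar^ja_j(t,z)\,dz, \tag{B1}$$

where

$$\Phi=\int_0^t(p_s\cdot\dot q_s-H)\,ds+p_t\cdot(q-q_t)-p_0\cdot(q'-q_0)+\tfrac i2\big(|q-q_t|^2+|q'-q_0|^2\big).$$

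Each $z$ derivative of each $a_j$ is $\lesssim1$. By the transport equations, so is each $t$ derivative. Moreover $|a_0|^2=|\det\mathsf M|$, where

$$\mathsf M=\frac{\partial p_t}{\partial q_0}-\frac{\partial q_t}{\partial p_0}-i\Big(\frac{\partial q_t}{\partial q_0}+\frac{\partial p_t}{\partial p_0}\Big), \tag{B2}$$

and $|\det\mathsf M|$ is bounded below by a positive constant.

Let $\eta_0$ be a smooth function supported in $I_1$ and equal to 1 near $I$. In (2) we may replace $U(t)$ by $U(t)\eta_0(\hat H)$. The operator $\eta_0(\hat H)$ has trace norm $O(\hbar^{-2})$, and up to a negligible remainder it is pseudodifferential with compactly supported symbol [12].

Expand that symbol about $z$ and apply it to the Gaussian in $q'$ in (B1). To any required order, the effect is to multiply the amplitude by a polynomial in $q'-q_0$ with coefficients smooth and compactly supported in $z$. At $q'=q_0$ this polynomial equals $\eta_0(H(z))+O(\hbar)$. The product is the amplitude $a$ of Eq. (17).

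Taking both expansions far enough makes the error in $U(t)\eta_0(\hat H)$ of size $\lesssim\hbar$ in trace norm. The trace norm bounds the $L^1$ norm of the diagonal, so the error in $\Delta_w$ is $\lesssim1$ in $L^1$.

The kernel of $G'$ is at most $C\kappa^{-3}\hbar^{-2}(1+|q-q'|/\hbar)^{-3}$. Its norm on $L^1$ is therefore $O(\kappa^{-3})$, which gives the error stated before (17).

---

[1] M. C. Gutzwiller, J. Math. Phys. **12**, 343 (1971).

[2] E. B. Bogomolny, Physica D **31**, 169 (1988).

[3] M. L. Du and J. B. Delos, Phys. Rev. A **38**, 1896 (1988).

[4] D. Provost, *Signatures of Classical Periodic Orbits on a Smooth Quantum System*, arXiv preprint (1995); D. Provost and M. Baranger, arXiv:chao-dyn/9305003.

[5] J. Roccia and M. Brack, arXiv:0802.3312; J. Roccia, M. Brack and A. Koch, arXiv:0912.4374.

[6] J. J. Duistermaat and V. W. Guillemin, Invent. Math. **29**, 39 (1975).

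[7] M. Combescure, J. Ralston and D. Robert, Commun. Math. Phys. **202**, 463 (1999).

[8] D. Jakobson and I. Polterovich, Geom. Funct. Anal. **17**, 806 (2007).

[9] F. Faure, Ann. Inst. Fourier **57**, 2525 (2007).

[10] J. Moy, arXiv:2610.09046.

[11] H. Lapointe, I. Polterovich and Yu. Safarov, arXiv:0803.4171.

[12] M. Dimassi and J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit* (Cambridge, 1999); V. Ivrii, *Microlocal Analysis and Precise Spectral Asymptotics* (Springer, 1998).

[13] R. L. Frank and J. Sabin, Adv. Math. **317**, 157 (2017).

[14] A. Zygmund, Studia Math. **50**, 189 (1974).

[15] L. A. Santaló, *Integral Geometry and Geometric Probability* (Addison-Wesley, 1976). For self-crossings in semiclassical theory see M. Sieber and K. Richter, Phys. Scr. **T90**, 128 (2001).

[16] W. Magnus and S. Winkler, *Hill's Equation* (Interscience, 1966).

[17] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983).

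[18] V. Petkov and D. Robert, Commun. Partial Differ. Equ. **10**, 365 (1985).

[19] C. D. Sogge, *Fourier Integrals in Classical Analysis* (Cambridge, 1993).

[20] D. Robert, *On the Herman–Kluk Semiclassical Approximation*, arXiv:0908.0847.

[21] T. Swart and V. Rousse, arXiv:0712.0752.
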